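\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\on}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\title{Refuting semi-random Boolean CSPs without decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abascal, Guruswami and Kothari showed that semi-random $k$-XOR on $n$ variables can be strongly refuted in polynomial time from $\widetilde O(n^{k/2})$ constraints, and deduced a corresponding result for every Boolean CSP. We give a two-page proof. It does not decompose the hypergraph, classify or delete rows of a matrix, or count walks, and it treats even and odd $k$ together.

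The algorithm runs one eigenvalue test and one basic semidefinite program. The first is analyzed with the Golden--Thompson inequality, and the second with a union bound and the $\pi/2$ form of Grothendieck's inequality. The resulting bound is also stronger: $8n^{k/2}\sqrt{\ln n}/\eps^2$ constraints suffice to certify value at most $1/2+\eps$.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) with many randomly signed constraints is almost always far from satisfiable. The \emph{strong refutation} problem asks for an efficient algorithm that proves this for the instance at hand. In Feige's \emph{semi-random} model~\cite{Fei07}, an adversary lists $m$ tuples of $k$ variables each, with repetitions allowed. Every occurrence of a variable is then negated independently with probability $1/2$, and a fixed predicate $P$ is imposed on each tuple. The \emph{value} of the instance is the largest fraction of constraints that one assignment satisfies.

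Abascal, Guruswami and Kothari~\cite{AGK21} proved that, up to logarithmic factors, this model needs no more constraints than the known algorithms for fully random instances. The hard case is XOR of odd arity. Their proof and its successors spend most of their effort on making the adversary's hypergraph, or a matrix built from it, sufficiently regular. We show that this step can be omitted.

\subsection{Our results}

For a non-constant $P:\on^k\to\{0,1\}$, write $r(P)$ for its mean and $d(P)$ for its degree as a multilinear polynomial. Write $i(P)$ for the largest $t$ such that some $t$-wise uniform distribution is supported on $P^{-1}(1)$.

\begin{theorem}\label{thm:csp}
For every $k$ there are $C,\delta>0$ such that the following holds for every non-constant $k$-ary predicate $P$ and every $0<\eps<1/2$. Given a semi-random instance with $n\ge2$ variables and $m$ constraints, a polynomial time algorithm certifies, with probability $1-O_k(n^{-2})$, that the value is at most
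\begin{enumerate}
\item[(a)] $1-\delta$, provided $m\ge C\,n^{\max\{i(P)+1,\,2\}/2}\sqrt{\ln n}$;
\item[(b)] $r(P)+\eps$, provided $m\ge C\,n^{\max\{d(P),\,2\}/2}\sqrt{\ln n}/\eps^2$.
\end{enumerate}
\end{theorem}

This is Theorem~1.1 of~\cite{AGK21} with explicit logarithmic factors.\footnote{The maxima with $2$, and the condition $k\ge2$ below, are implicit in~\cite{AGK21}. They are necessary, since $\lfloor n/k\rfloor$ constraints on disjoint variables are always satisfiable.} As there, it follows from the case of XOR.

\begin{theorem}[Main]\label{thm:xor}
Let $2\le k\le n$, $0<\eps<1/2$ and $K\ge8$. Given a semi-random $k$-XOR instance with $n$ variables and
\[
m\ \ge\ \frac{K\,n^{k/2}\sqrt{\ln n}}{\eps^2}
\]
constraints, a deterministic polynomial time algorithm certifies that every assignment satisfies between a $1/2-\eps$ and a $1/2+\eps$ fraction of them. It fails with probability at most $2^{-n}+2n^{2-K^2/16}$.
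\end{theorem}

The main theorem of~\cite{AGK21} (Theorems~1.2 and~4.2 there) assumes $m\ge Kn^{k/2}(\log n)^3/\eps^5$, so Theorem~\ref{thm:xor} implies it. We also recover their technical theorem on partitioned $2$-XOR (Corollary~\ref{cor:part}). The proofs use two classical inequalities, both stated in Section~\ref{sec:prelim}, and no earlier result on refutation.

\subsection{Related works}

\noindent\textbf{Random instances.}
The reduction from general predicates to XOR goes back to Feige~\cite{Fei02}, and we use it in the form given by Allen, O'Donnell and Witmer~\cite{AOW15}. Odd arity is traditionally handled by squaring with Cauchy--Schwarz~\cite{CGL07,BM16,AOW15}, which is also our first step. For \emph{random} hypergraphs the logarithmic factors have been removed altogether, by d'Orsi and Trevisan~\cite{dOT23} in polynomial time and by Schmidhuber and Hastings~\cite{SH26} for larger running times.

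\medskip\noindent\textbf{Semi-random instances.}
The proof in~\cite{AGK21} splits the instance into a heavy and a light part. It then cuts the matrix of the light part into $O(\log^2n)$ blocks according to ``butterfly degree'' and applies matrix Bernstein to each block. Guruswami, Kothari and Manohar~\cite{GKM22} extended the theorem to smoothed instances and to subexponential time.

The simplest earlier proof we know is that of Hsieh, Kothari and Mohanty~\cite{HKM23}, which in polynomial time needs $O_k(n^{k/2}\log n/\eps^4)$ constraints for odd $k$. It combines a decomposition into $k-1$ subhypergraphs, a reweighted Kikuchi matrix, an edge deletion process and a count of closed walks. The recent Sherali--Adams refutation of Kothari and Lin~\cite{KL26} also regularizes the instance and deletes rows. Our argument has none of these steps. Unlike~\cite{GKM22,HKM23}, we do not address smoothed instances or the subexponential trade-off.

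\medskip\noindent\textbf{Borrowed tools.}
Weighting the Cauchy--Schwarz step by the sizes of the parts comes from~\cite{AGK21}. Grouping constraints by a set of several variables occurs within the decompositions of~\cite{GKM22,HKM23}. Pairing a union bound with Grothendieck's inequality is the standard treatment of semi-random $2$-XOR~\cite{Fei07,AGK21}. The proof of Lemma~\ref{lem:eig} is Oliveira's version~\cite{Oli10} of the Ahlswede--Winter argument~\cite{AW02}, applied to a martingale (compare~\cite{Tro11}). Handling a quadratic random matrix in two rounds, the second for its variance, is in the spirit of iterated Khintchine inequalities~\cite{BLNvH25}. Our contribution is the way these tools are combined, which we describe next.

\section{Overview of our approach}

Cut every constraint into three pieces. The instance then becomes a trilinear form $\sum_{i\le\ell}y_if_i(x,z)$ in Boolean vectors $y,x,z$ of lengths $\ell,p,q$. Cauchy--Schwarz removes $y$ and leaves a weighted sum of the squares $f_i^2$. Apart from a constant, this sum is a quadratic form $w^\top(\sum_jr_jM_j)w$, where $r_j$ is the sign of the $j$th constraint and $w$ lists the products $x_uz_v$. On an irregular hypergraph the matrix can have large norm, because its variance $\sum_jM_j^2$ can. Two observations get around this.

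\medskip\noindent\textbf{Subtract the variance.}
The top eigenvalue of $\sum_jr_jM_j-\frac\theta2\sum_jM_j^2$ is $O(\log(2pq)/\theta)$ with high probability, whatever the hypergraph is. Using this matrix costs an additional term $\frac\theta2\sum_j\|M_jw\|^2$. We need to bound that term only when $w$ comes from an assignment, and for such $w$ it has degree \emph{two} in $(x,z)$. A basic semidefinite program approximates its maximum within a constant factor.

\medskip\noindent\textbf{Square along the longest side.}
For fixed $(x,z)$, the quantity $\sum_j\|M_jw\|^2$ is a sum of $\ell$ independent variables with mean at most $1$ and exponential tails. A union bound over the $2^{p+q}$ assignments therefore costs only a constant factor when $\ell\ge p,q$. So we let $y$ be the longest of the three vectors. For odd $k$ the three pieces have $\frac{k-1}2$, $\frac{k-1}2$ and $1$ variables. The proof in~\cite{AGK21} eliminates the single variable, whereas we eliminate one of the large pieces.

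\section{Preliminaries}\label{sec:prelim}

We write $\be_u$ for a standard basis vector, $\|\cdot\|$ for the Euclidean norm, and $x^U=\prod_{u\in U}x_u$. The parameter $\eps$ is rational. An algorithm \emph{certifies} a statement if it outputs ``Refuted'' or ``Unknown'', and the statement holds on every input for which it outputs ``Refuted''. It \emph{fails} when it outputs ``Unknown''.

A $k$-XOR instance is a list of $k$-sets $C_1,\dots,C_m\subseteq[n]$ with signs $r_1,\dots,r_m\in\on$. An assignment $s\in\on^n$ satisfies a $(1+\bias(s))/2$ fraction of the equations $s^{C_j}=r_j$, where
\[
\bias(s)=\frac1m\sum_{j=1}^m r_j\,s^{C_j}.
\]
A \emph{tripartite} instance with sides $(\ell,p,q)$ is a list of triples $(i_j,u_j,v_j)\in[\ell]\times[p]\times[q]$ with signs $r_j$, for $j\in[m]$. Its objective is
\[
F(y,x,z)=\sum_{j=1}^m r_j\,y_{i_j}x_{u_j}z_{v_j},\qquad y\in\on^\ell,\ x\in\on^p,\ z\in\on^q.
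\]
An instance of either kind is \emph{semi-random} if the list is fixed first, with repetitions allowed, and the signs are then drawn independently and uniformly.

\begin{fact}[Golden--Thompson \cite{Gol65,Tho65}]\label{fact:gt}
Real symmetric matrices $X,Y$ of the same size satisfy $\tr\exp(X+Y)\le\tr\bigl(\exp(X)\exp(Y)\bigr)$.
\end{fact}

\begin{fact}[The $\pi/2$ theorem \cite{Rie74,Nes98}]\label{fact:sdp}
Let $S\succeq0$ be an $N\times N$ matrix and let $\mu=\max_{\xi\in\on^N}\xi^\top S\xi$. Then
\[
\mu\ \le\ \max\{\tr(SX): X\succeq0,\ X_{aa}=1\text{ for all }a\}\ \le\ \tfrac\pi2\,\mu .
\]
For rational $S$, solving this program approximately gives in polynomial time a number in $[\mu,1.6\mu]$.
\end{fact}

\section{Reduction to Tripartite 3-XOR}

All our results follow from one statement, proved in Section~\ref{sec:proof}.

\begin{theorem}[Tripartite refutation]\label{thm:tri}
Let $0<\eps<1/2$. Consider a semi-random tripartite instance with sides $(\ell,p,q)$, where $\ell\ge p,q$, and with $m\ge\ell/\eps^2$ constraints. A deterministic polynomial time algorithm certifies that $\max|F|\le2\eps m$, and fails with probability at most
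\[
2^{-\ell}+2pq\,\exp\Bigl(-\frac{\eps^4m^2}{16\,\ell pq}\Bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Let $a=\lfloor k/2\rfloor$. Split each $C_j$ into its first $a$ elements, its next $a$ elements, and the remaining $k-2a\in\{0,1\}$ elements. This gives a semi-random tripartite instance whose variables are indexed by sets, with
\[
\ell=p=\binom na\ \ge\ n\ \ge\ q=n^{k-2a}.
\]
Given $s\in\on^n$, assign the value $s^U$ to every variable indexed by a set $U$. Then $F=m\cdot\bias(s)$, so it is enough to certify $\max|F|\le2\eps m$.

We have $\ell\le n^{k/2}\le\eps^2m$, so Theorem~\ref{thm:tri} applies. Since $pq\le n^{2a}$ and $\ell pq\le n^k/(a!)^2\le n^k/a$, the failure probability is at most $2^{-n}+2n^{a(2-K^2/16)}\le2^{-n}+2n^{2-K^2/16}$.
\end{proof}

A \emph{partitioned $2$-XOR} instance~\cite{AGK21} with $L$ parts consists of equations $y_ix_ux_v=r_j$, where $i\in[L]$ and $u,v\in[n]$. The following strengthens Theorem~4.1 of~\cite{AGK21}.

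\begin{corollary}\label{cor:part}
If $n\ge2$ and $m\ge\eps^{-2}\max\{L,\,Kn\sqrt{L\ln n}\}$, the conclusion of Theorem~\ref{thm:xor} holds for semi-random partitioned $2$-XOR.
\end{corollary}

\begin{proof}
Replace $x_v$ by a separate variable $z_v$, which can only enlarge the set of attainable biases. Reorder the sides $(L,n,n)$ so that a longest one comes first. Then $\ell=\max\{L,n\}$, $pq\le n^2$ and $\ell pq=Ln^2$. Apply Theorem~\ref{thm:tri}.
\end{proof}

The passage to general predicates is standard~\cite{Fei02,AOW15}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $b_j(s)\in\on^k$ be the values of the literals of constraint $j$ under the assignment $s$. Suppose that $g(b)=\sum_Ug_Ub^U$ has degree at most $d$, where $d\ge2$, and that $g\ge P$ on $\on^k$. The fraction of constraints satisfied by $s$ is at most
\[
g_\emptyset+\sum_{0<|U|\le d}g_U\cdot\frac1m\sum_{j=1}^m b_j(s)^U .
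\]
Each average on the right is the bias of a semi-random XOR instance whose equations have at most $d$ variables. Pad the equations to arity exactly $d$ using $d$ new variables, which can be set to $1$. Apply Theorem~\ref{thm:xor} to each of these fewer than $2^k$ instances, with accuracy $\eta$. If $m\ge8(n+d)^{d/2}\sqrt{\ln(n+d)}/\eta^2$, then with probability $1-O_k(n^{-2})$ we certify that the value is at most
\[
g_\emptyset+2\eta\sum_{U\ne\emptyset}|g_U|.
\]

For (b), take $g=P$ and $\eta=\eps/2^{k+1}$. For (a), let $t=i(P)+1$. No $t$-wise uniform distribution is supported on $P^{-1}(1)$, so the convex hull of the vectors $(b^U)_{0<|U|\le t}$, $b\in P^{-1}(1)$, misses the origin. A separating hyperplane gives a polynomial $h$ of degree at most $t$, with no constant term, such that $h\ge1$ on $P^{-1}(1)$. As $h$ has mean zero, $H=-\min_{\on^k} h$ is positive. Then $g=(h+H)/(1+H)$ satisfies $g\ge P$ and $g_\emptyset<1$, so a small constant $\eta$ suffices. There are finitely many $k$-ary predicates, so $C$ and $\delta$ can be chosen to depend only on $k$.
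\end{proof}

\section{Refuting Semi-random Tripartite 3-XOR}\label{sec:proof}

We now prove Theorem~\ref{thm:tri}. Let $T_i=\{j:i_j=i\}$ and $t_i=|T_i|$. For $j\in T_i$, collect the earlier constraints of $T_i$ in a $p\times q$ matrix $A_j$, and build from it a symmetric matrix $M_j$ of size $2pq$:
\[
A_j=\frac1{t_i}\sum_{h\in T_i,\ h<j}r_h\,\be_{u_h}\be_{v_h}^\top,\qquad
B_j=(\be_{v_j}\be_{u_j}^\top)\otimes A_j,\qquad
M_j=\begin{pmatrix}0&B_j\\B_j^\top&0\end{pmatrix}.
\]
Note that $M_j$ is determined by $r_1,\dots,r_{j-1}$. Define also the positive semidefinite quadratic form
\[
Q(x,z)=\sum_{j=1}^m\Bigl(\|A_jz\|^2+\|A_j^\top x\|^2\Bigr).
\]

\begin{mdframed}
\begin{algorithm}[Tripartite refutation]\label{alg}\mbox{}
\begin{description}
\item[Given:] $\eps$ and a tripartite instance with $\ell\ge p,q$ and $m\ge\ell/\eps^2$.
\item[Output:] ``Refuted'' or ``Unknown''.
\item[Operation:] Set $\theta=\eps^2m/(8\ell)$ and $\tau=\eps^2m/(2pq)$.
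\begin{enumerate}
\item Test whether $Z=\sum_{j=1}^m\bigl(r_jM_j-\frac\theta2M_j^2\bigr)$ satisfies $Z\preceq\tau I$.
\item Use Fact~\ref{fact:sdp} to compute an upper bound on the maximum of $Q$ over Boolean $(x,z)$. Test whether this bound is at most $16\ell$.
\item Output ``Refuted'' if both tests pass, and ``Unknown'' otherwise.
\end{enumerate}
\end{description}
\end{algorithm}
\end{mdframed}

The matrices are rational and $p,q\le\ell\le m$, so the algorithm runs in polynomial time. Theorem~\ref{thm:tri} is the conjunction of the next three lemmas, because $\theta\tau=\eps^4m^2/(16\ell pq)$.

\begin{lemma}\label{lem:sound}
For any choice of signs, if both tests pass then $\max|F|\le2\eps m$.
\end{lemma}

\begin{lemma}\label{lem:eig}
The first test fails with probability at most $2pq\exp(-\theta\tau)$.
\end{lemma}

\begin{lemma}\label{lem:sdp}
The second test fails with probability at most $2^{-\ell}$.
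\end{lemma}

\subsection{Soundness}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Fix Boolean $y,x,z$ and let $w=(z\otimes x,\ x\otimes z)$, so that $\|w\|^2=2pq$. By the definition of $M_j$,
\[
M_jw=\bigl(x_{u_j}\,\be_{v_j}\otimes A_jz,\ \ z_{v_j}\,\be_{u_j}\otimes A_j^\top x\bigr).
\]
Consequently
\begin{equation}\label{eq:ids}
w^\top M_jw=2x_{u_j}z_{v_j}\,x^\top A_jz
\qquad\text{and}\qquad
\sum_j\|M_jw\|^2=Q(x,z).
\end{equation}
Let $f_i=\sum_{j\in T_i}r_jx_{u_j}z_{v_j}$, so that $F=\sum_iy_if_i$. When $t_i>0$, expanding the square and using the first identity in~\eqref{eq:ids} gives
\[
\frac{f_i^2}{t_i}=1+2\sum_{j\in T_i}r_jx_{u_j}z_{v_j}\,x^\top A_jz=1+\sum_{j\in T_i}r_j\,w^\top M_jw .
\]
Now apply Cauchy--Schwarz with $\sum_it_i=m$, then the second identity in~\eqref{eq:ids}, and then the two tests:
\begin{align*}
\frac{F^2}m\ \le\ \sum_{i:\,t_i>0}\frac{f_i^2}{t_i}
\ &\le\ \ell+\sum_jr_j\,w^\top M_jw
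\ =\ \ell+w^\top Zw+\frac\theta2\,Q(x,z)\\
&\le\ \ell+2pq\,\tau+8\theta\ell\ \le\ 3\eps^2m. \qedhere
\end{align*}
\end{proof}

\subsection{The eigenvalue test}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
Let $Y_j=\theta r_jM_j-\frac{\theta^2}2M_j^2$ and $H_j=Y_1+\dots+Y_j$, so that $H_0=0$ and $H_m=\theta Z$. Condition on $r_1,\dots,r_{j-1}$, which fixes $H_{j-1}$ and $M_j$. Applying $\cosh\lambda\le\exp(\lambda^2/2)$ to the eigenvalues of $\theta M_j$ gives
\[
\E_{r_j}\exp(Y_j)=\cosh(\theta M_j)\exp\bigl(-\theta^2M_j^2/2\bigr)\preceq I .
\]
By Fact~\ref{fact:gt}, and since $\exp(H_{j-1})\succeq0$,
\[
\E_{r_j}\tr\exp(H_j)\ \le\ \tr\bigl(\exp(H_{j-1})\,\E_{r_j}\exp(Y_j)\bigr)\ \le\ \tr\exp(H_{j-1}).
\]
Hence $\E\tr\exp(\theta Z)\le\tr I=2pq$. If $Z$ has an eigenvalue above $\tau$, then $\tr\exp(\theta Z)>\exp(\theta\tau)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The semidefinite test}

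\begin{proof}[Proof of Lemma~\ref{lem:sdp}]
We first recall a scalar bound. Let $\xi$ be a linear combination of the signs with $\E\xi^2=1$, so that $\E\exp(\lambda\xi)\le\exp(\lambda^2/2)$ for all real $\lambda$. With $\gamma$ an independent standard Gaussian,
\begin{equation}\label{eq:scalar}
\E\exp(\xi^2/4)=\E\exp\bigl(\gamma\xi/\sqrt2\bigr)\le\E\exp(\gamma^2/4)=\sqrt2 .
\end{equation}

Fix Boolean $x,z$ and write $Q(x,z)=\sum_{i\le\ell}Q_i$, where $Q_i$ contains the terms with $j\in T_i$. Each $Q_i$ depends only on the signs in $T_i$, so the $Q_i$ are independent. If $j$ has $c$ predecessors in $T_i$, then $\E\|A_jz\|^2=\E\|A_j^\top x\|^2=c/t_i^2$, since distinct signs are uncorrelated. Summing over $0\le c<t_i$ gives $\E Q_i\le1$.

Every coordinate of $A_jz$ and of $A_j^\top x$ is a linear combination of the signs. Thus $Q_i=\sum_a\alpha_a\xi_a^2$, where each $\xi_a$ is as in~\eqref{eq:scalar}, $\alpha_a\ge0$, and $\sum_a\alpha_a=\E Q_i\le1$. Convexity of the exponential gives
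\[
\E\exp(Q_i/4)\ \le\ \Bigl(1-\sum_a\alpha_a\Bigr)+\sum_a\alpha_a\E\exp(\xi_a^2/4)\ \le\ \sqrt2 .
\]
By independence, $\E\exp(Q(x,z)/4)\le2^{\ell/2}$. There are $2^{p+q}\le2^{2\ell}$ choices of $(x,z)$, so Markov's inequality and a union bound give
\[
\Pr\Bigl[\max_{x,z}Q(x,z)>10\ell\Bigr]\ \le\ 2^{2\ell}\cdot2^{\ell/2}\exp(-5\ell/2)\ =\ (2/e)^{5\ell/2}\ \le\ 2^{-\ell}.
\]
Outside this event, the bound computed from Fact~\ref{fact:sdp} is at most $1.6\cdot10\ell=16\ell$.
\end{proof}

\end{document}
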